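\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}[thm]{Sublemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Sthree}{\mathbb{S}^3}

\title{Dual graphs of triangulated 3-manifolds\\ are hard to recognise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that it is NP-complete to decide whether a 4-regular multigraph is the dual graph of a
triangulation of a closed 3-manifold. This determines the complexity of the admissibility problem
for face pairing graphs, which Burton and Pettersson solved for graphs of bounded tree-width.

The problem remains NP-complete if the manifold is required to be the 3-sphere.
\end{abstract}

\section{Introduction}

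It is easy to tell whether a connected cubic graph is the dual graph of a triangulation of the
2-sphere. This happens precisely when the graph is planar, and by Whitney's criterion
\cite{Whitney} planarity can be read off from the cycle matroid.

Carmesin \cite{Carmesin} carried this criterion over to 3-space. He associates with a 2-complex
its \emph{dual matroid}, which is represented by the edge/face incidence matrix. For a complex
embedded in $\Sthree$ this is the cycle matroid of the dual graph, and under suitable assumptions
a complex embeds whenever its dual matroid is graphic. There the complex is given and the graph is
sought. In this paper we study the opposite direction: which graphs are dual graphs?

\vspace{.3cm}

We use triangulations in the sense customary in 3-manifold topology. A \emph{gluing} consists of
finitely many tetrahedra whose faces are identified in pairs by affine maps. It is a
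\emph{triangulation} if the resulting space is a closed connected 3-manifold.\footnote{So a
triangulation need not be a simplicial complex. Our graphs may have loops and parallel edges.}
The \emph{dual graph}, or \emph{face pairing graph}, has a vertex for every tetrahedron and an edge
for every identified pair of faces. A 4-regular graph is \emph{admissible} if it is the dual graph
of a triangulation.

Admissibility is the basic question in the enumeration of 3-manifolds, where one lists the
4-regular graphs and then searches for triangulations over each of them \cite{Burton}.
Asymptotically almost no graph is admissible, by work of Dunfield and Thurston \cite{DT}. Burton
and Pettersson \cite{BP} proved that admissibility is fixed parameter tractable in the tree-width.
Adiprasito, Lackenby, Souto and Yashfe \cite{ALSY} relate the dual graphs of homology spheres to
graphs with short homology bases. To our knowledge, neither a polynomial algorithm nor a hardness
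result was known for general graphs. We prove the following.

\begin{thm}\label{main}
It is NP-complete to decide whether a 4-regular graph is admissible. It is also NP-complete to
decide whether it is the dual graph of a triangulation of $\Sthree$.
\end{thm}

Thus, unlike in the plane, we cannot expect a characterisation by obstructions.

\begin{cor}
Unless $\mathrm{NP}=\mathrm{coNP}$, there is no system of certificates, of polynomial size and
checkable in polynomial time, that certifies precisely the graphs that are not admissible. The same
holds for the graphs that are not dual graphs of triangulations of $\Sthree$. \qed
\end{cor}

Both hardness statements come from the following theorem, which also shows that it does not help to
prescribe the manifold.

\begin{thm}\label{gap}
Let $Y$ be any closed connected 3-manifold. Given a 4-regular graph $G$, it is NP-hard to
distinguish between the following two cases.
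\begin{enumerate}
\item $G$ is the dual graph of a triangulation of $Y$.
\item $G$ is not admissible.
\end{enumerate}
\end{thm}

\vspace{.3cm}

The proof has two parallels with \cite{Carmesin}. The first is that we regard the edges of a complex
as closed walks in the dual graph, which in $\Sthree$ generate the cycle space. So there must be
many of them. We design graphs in which there is only just room for that many walks. To count the
walks we assign each to its last vertex in a linear order. This way of counting goes back to
Kalai's proof \cite{Kalai} of the theorem of Blind and Mani \cite{BM}; see also \cite{JKK}.

The second parallel is that a matroid with small separations is represented by many graphs, and that
additional constraints have to choose among them. In \cite{Carmesin} this leads to infinitely many
obstructions to embeddability. Here the choice stores information. Our triangulations are swept out by
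surfaces whose dual graphs have many bridges. Permuting the places at which these bridges are
attached does not change the cycle matroid. We show that such permutations can also be carried out
without changing the dual graph of the 3-manifold, and at the end of the sweep we ask for one
particular permutation.

\vspace{.3cm}

In Section~\ref{sec:count} we count the edges of a gluing. In Section~\ref{sec:flips} we construct
triangulations from sequences of flips, and build a switch that exchanges two bridges.
Section~\ref{sec:reduction} describes the reduction, and in Section~\ref{sec:proof} we prove
Theorems~\ref{main} and~\ref{gap}.

\section{Dual matroids and the number of edges}\label{sec:count}

Consider a gluing of $N$ tetrahedra with dual graph $G$. An edge of a tetrahedron lies in two of
its faces. Hence it corresponds to a pair of edge-ends at a vertex of $G$. We call such a pair an
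\emph{angle}; there are six angles at each vertex. Every edge of $G$ corresponds to a triangle,
whose three sides we call the \emph{strands} of that edge. At either end of the edge, its three
strands are attached to the three angles that contain this end.

So every strand is attached to two angles and every angle to two strands. In this way the strands
and angles are partitioned into closed walks in $G$. These \emph{edge walks} correspond bijectively
to the edges of the gluing, and their incidence vectors are the rows of the edge/face incidence
matrix.

For a triangulation of $\Sthree$, the statement that the dual matroid is the cycle matroid of $G$
means that these rows span the cycle space of $G$. That space has dimension $2N-N+1$. The resulting
lower bound holds in every manifold.

\begin{lem}\label{many}
A triangulation with $N$ tetrahedra has at least $N+1$ edges.
\end{lem}

\begin{proof}
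Let it have $V\geq 1$ vertices and $E$ edges. Closed 3-manifolds have Euler characteristic zero, so
$V-E+2N-N=0$.
\end{proof}

Next we describe graphs for which this bound is hard to meet. Let $L$ be a finite set of
\emph{labels}. A \emph{gate} is a set of two labels, and a \emph{schedule} is a finite sequence of
gates. A \emph{cap} is a graph with one dangling half-edge for each label, such that every vertex
has degree four when the half-edges are counted.

Given caps $K_0$ and $K_1$ and a schedule $S$, we define a 4-regular graph $G(K_0,S,K_1)$. We start
with $K_0$, $K_1$ and one new vertex for each gate of $S$. For every label we add a path that
starts with its half-edge at $K_0$, visits the gates containing that label in their order, and ends
with its half-edge at $K_1$. Thus every gate has two \emph{incoming} and two \emph{outgoing} edges.

A \emph{run} of a schedule $(g_1,\dots,g_n)$ is a sequence $\Gamma_0,\dots,\Gamma_n$ of cubic
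graphs with vertex set $L$ and a common edge set, with the following properties for every
$t\geq 1$.
\begin{itemize}
\item Some edge, which we say is \emph{used} by $g_t$, joins the two labels of $g_t$ both in
$\Gamma_{t-1}$ and in $\Gamma_t$.
\item $\Gamma_t$ is obtained from $\Gamma_{t-1}$ by moving some ends of other edges from one label
of $g_t$ to the other.
\end{itemize}
By $S^m$ we denote the schedule consisting of $m$ repetitions of $S$.

\begin{lem}\label{few}
Let $S$ be a schedule that has no run. Let $K_0$ and $K_1$ be caps with $c$ vertices in total, and
let $N$ be the number of vertices of $G=G(K_0,S^m,K_1)$. Then every gluing with dual graph $G$ has
at most $N+5c-m$ edges.
\end{lem}

\begin{proof}
Fix such a gluing and write $S^m=(g_1,\dots,g_n)$, so that $N=c+n$. Let $G_t$ be the part of $G$
that consists of $K_0$ and the gates $g_1,\dots,g_t$. For each label exactly one edge leaves $G_t$.
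If we follow a strand of such an edge into $G_t$ along its edge walk, we leave $G_t$ again on a
different strand. This pairs up the strands leaving $G_t$. As there are three of them for each
label, the pairing defines a cubic graph $\Gamma_t$ with vertex set $L$.

Let $g_t=\{i,j\}$. The angle between its incoming edges is attached to a strand with label $i$ and
a strand with label $j$. We call $g_t$ \emph{closing} if these two strands are paired in
$\Gamma_{t-1}$. In that case the corresponding edge of $\Gamma_{t-1}$ disappears. The angle between
the outgoing edges creates a new edge between $i$ and $j$, to which we give the name of the old
one. The other four angles pass the other four ends at $i$ and $j$ on to $i$ or $j$. Hence a
stretch of consecutive closing gates has a run. By assumption, each repetition of $S$ therefore
contains a gate that is not closing.

At most $6c$ edge walks contain an angle at a vertex of a cap. Consider any other edge walk, and
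let $g_t$ be the last gate that it visits. It uses no outgoing edge of $g_t$. So its only angle at
$g_t$ is the one between the incoming edges, and $g_t$ is closing. That angle lies in only one edge
walk. Hence the number of edge walks is at most $6c+(n-m)=N+5c-m$.
\end{proof}

\section{Flips and switches}\label{sec:flips}

A \emph{labelled surface} consists of oriented triangles, one for each label, some of whose sides
are glued in pairs compatibly with the orientations. The remaining sides are \emph{boundary sides},
and they carry names. We identify two labelled surfaces if there is an orientation-preserving
isomorphism between them that preserves labels and names. The \emph{dual graph} of a labelled
surface has the labels as its vertices and an edge for each glued pair of sides.

To \emph{play} the gate $\{i,j\}$ means the following. We choose an edge between the triangles $i$
and $j$ and \emph{flip} it; that is, we replace it by the other diagonal of the quadrilateral
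formed by these triangles. Then we give the labels $i$ and $j$ to the two new triangles, in either
way. A \emph{play} of a schedule plays its gates one after the other. Every play can be undone by a
play of the reversed schedule, which we denote by $\bar S$.

The \emph{test} $ij$ is the schedule $(\{i,j\},\{i,j\})$. If the triangles $i$ and $j$ are
adjacent, we can play it by flipping an edge and flipping it back. This restores the triangles, and
we are free to keep or to exchange the labels $i$ and $j$.

\subsection{From plays to triangulations}

\begin{lem}\label{layer}
Fix a closed connected 3-manifold $Y$. Given a connected labelled surface $T$ without boundary, we
can compute in polynomial time caps $K_0$ and $K_1$ with the following property. If a schedule $S$
has a play starting at $T$, then for every $m$ the graph $G(K_0,(S\bar S)^m,K_1)$ is the dual graph
of a triangulation of $Y$.
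\end{lem}

\begin{proof}
First we construct triangulated compact 3-manifolds $Y_0$ and $Y_1$, both with boundary $T$, whose
union is $Y$. Let $g$ be the genus of $T$. A canonical system of loops on $T$ can be computed in
polynomial time \cite{LPVV}. By pushing the loops apart near their base point, we obtain simple
closed curves $a_1,b_1,\dots,a_g,b_g$ such that $a_i$ crosses $b_i$ once and there are no other
intersections. Take a simplicial subdivision $T'$ of $T$ of polynomial size in which the $a_i$ have
disjoint annular neighbourhoods that are subcomplexes, and so do the $b_i$.

We triangulate $T\times[0,1]$ with $T$ at one end and $T'$ at the other. For that we cone first
the squares over the edges of $T$, and then the prisms over its triangles, from their centres. For
each $i$ we close the annulus around $a_i$ to a 2-sphere by coning its two boundary circles, and
attach the cone over this sphere. This attaches a 2-handle along $a_i$. Now the boundary consists
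of $T$ and a 2-sphere, which we cone off. The result $Y_0$ is a handlebody with meridians $a_i$. We
construct $Y_1$ from the $b_i$ in the same way. Then $Y_0\cup Y_1$ is $\Sthree$. Finally we
subdivide a tetrahedron of $Y_0$ to create an embedded tetrahedron in its interior, and there we
take the connected sum with a fixed simplicial triangulation of $Y$.

Let $K_i$ be the dual graph of $Y_i$, with a half-edge for each boundary triangle. A flip in the
boundary of a triangulated 3-manifold is realised by \emph{layering}: we glue two faces of a new
tetrahedron onto the two triangles of the flip. This does not change the manifold \cite{JR}.
Starting from $Y_0$, we layer tetrahedra according to the play of $S$ and then according to the
play that undoes it, and we do this $m$ times. The resulting manifold is homeomorphic to $Y_0$ by a
homeomorphism that identifies its boundary with the labelled surface $T$. So gluing on $Y_1$ gives
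a triangulation of $Y$. By construction it has the required dual graph.
\end{proof}

\subsection{Constructing a switch}

A \emph{hole} of a labelled surface is a boundary component that consists of a single side.

\begin{lem}\label{switch}
Let $W$ be a connected labelled surface with two holes $\alpha$ and $\beta$ and at least two
further boundary sides. Then there is a schedule with two plays starting at $W$, of which one ends
at $W$ and the other ends at $W$ with the names $\alpha$ and $\beta$ exchanged.
\end{lem}

We call such a schedule a \emph{switch} for $W$.

\begin{proof}
Let $p$ and $q$ be the vertices of $\alpha$ and $\beta$, and let $r$ be a vertex on another
boundary component. Choose two arcs $c_1$ and $c_2$ from $p$ to $q$ that cut off a quadrilateral
$Q$ with sides $c_1,\alpha,c_2,\beta$, in this order. Choose a loop $s$ at $r$ that bounds an
annulus $A$ together with $c_1\cup c_2$. We make these choices so that $Q$ and $A$ have no vertex
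in their interiors.

We triangulate $Q$ by a diagonal. Let $A_p$ be the triangulation of $A$ that consists of a triangle
on $c_1$ with apex $r$, a triangle on $c_2$ with apex $r$, and a triangle on $s$ with apex $p$. It
is unique up to a homeomorphism of $A$ fixing the boundary, and its three triangles are pairwise
adjacent. We define $A_q$ in the same way with $q$ in place of $p$. Let $1,2,3$ be the labels used
in $A$.

\begin{sublem}\label{annulus}
There is a schedule on the labels $1,2,3$ that can be played from $A_p$, with any labelling, to
either of $A_p$ and $A_q$, with any labelling.
\end{sublem}

\begin{proof}
As the triangles are pairwise adjacent, the tests $12$, $23$, $12$ can be played so as to permute
the labels arbitrarily. Our schedule consists of these three tests, then the three gates
$\{1,2\},\{2,3\},\{1,2\}$, and then the three tests again. It remains to play the three middle
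gates, starting from a labelling of our choice.

To arrive at $A_q$, we make sure that before each of these gates the triangle on $s$ has the label
$2$. Flipping an edge between that triangle and either of the other two turns $A_p$ into $A_q$, and
$A_q$ into $A_p$. After three flips we are at $A_q$.

To arrive at $A_p$, we start with the labels $1$ and $2$ on the triangles on $c_1$ and $c_2$, and
flip the edge from $q$ to $r$ between them. The new edge is a loop $e$ at $p$. On one side of $e$
there is a triangle with sides $c_1,c_2,e$, which we label $1$. On the other side, the triangles
$2$ and $3$ form an annulus between $e$ and $s$. Flipping an edge between them changes this annulus
only by a Dehn twist. We give the label $2$ to the new triangle on $e$. Finally we flip $e$, which
brings us back to $A_p$.
\end{proof}

We extend the triangulations of $Q$ and $A_p$ to a triangulation $W^*$ of the surface $W$ with the
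same vertices and boundary sides. Any two such triangulations are related by flips \cite{Hatcher}.
So some schedule $S$ has a play from $W$ to $W^*$, suitably labelled. The switch consists of $S$,
the test on the two labels in $Q$, the schedule of Sublemma~\ref{annulus}, and $\bar S$. In the
first play we go to $W^*$, let the two middle parts change nothing, and return to $W$.

For the second play, let $h$ be an orientation-preserving homeomorphism of the surface that is the
identity outside $Q\cup A$, a half-turn on $Q$, and half a Dehn twist on $A$. It exchanges $\alpha$
with $\beta$, and it exchanges the two triangles of $Q$. It maps $A_p$ to $A_q$. Hence we can play
the two middle parts from $W^*$ to the labelled surface $h(W^*)$. This is $W^*$ with the names
$\alpha$ and $\beta$ exchanged. We finish by playing $\bar S$ as in the first play.
\end{proof}

\section{The reduction}\label{sec:reduction}

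An instance of \textsc{Exchange} consists of a finite set $X$ of \emph{sites}, a sequence
$\tau_1,\dots,\tau_k$ of transpositions of $X$, and a permutation $\pi$ of $X$. Initially each site
$x$ holds a token called $x$. We go through the transpositions in order, and at each of them we may
exchange the tokens on its two sites. The instance is \emph{solvable} if we can do this so that
every token $x$ ends on the site $\pi(x)$.

\begin{lem}\label{exchange}
\textsc{Exchange} is NP-hard, even if each site occurs in at most three of the transpositions.
\end{lem}

\begin{proof}
Garey, Johnson, Miller and Papadimitriou \cite{GJMP} proved that the following problem is
NP-complete: given subsets $X_1,\dots,X_l$ of a finite set and a permutation $\pi$, decide whether
$\pi$ is a product $\pi_l\cdots\pi_1$ in which each $\pi_i$ moves only elements of $X_i$. The
comparisons of bubble sort form a sequence of fewer than $|X_i|^2$ transpositions of $X_i$, and
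every permutation of $X_i$ is the product of a subsequence. So \textsc{Exchange} is NP-hard.

Now replace each site $x$ that occurs in $d\geq 2$ transpositions by sites $x_1,\dots,x_d$. The
$i$-th of these transpositions acts on $x_i$ instead of $x$, and if $i<d$ we insert
$(x_i\,x_{i+1})$ directly after it. Any other site counts as its own only copy. We require the
token $x_{i+1}$ to end on $x_i$, and the token $x_1$ to end on the last copy of $\pi(x)$. The
transposition $(x_i\,x_{i+1})$ is the first in which $x_{i+1}$ occurs and the last in which $x_i$
occurs. So the requirement on the token $x_{i+1}$ holds if and only if this transposition is
applied. When all inserted transpositions are applied, the first copies of the tokens move just as
in the original instance. Hence the two instances are equivalent.
\end{proof}

For the rest of the paper we fix an instance as in Lemma~\ref{exchange}.

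\subsection{The surface}

We use two fixed labelled surfaces. Take a connected cubic graph of girth at least $100$ and a
shortest cycle $C$ in it. Choose cyclic orders at the vertices so that $C$ bounds a face. Subdivide
one edge of $C$ by a vertex called the \emph{port}, and give it a half-edge pointing into that
face. Subdivide five edges that leave $C$ by vertices called \emph{connectors}, and give each of
them a half-edge. As $C$ is a shortest cycle, we can choose these six vertices at pairwise distance
at least $9$. Replacing all vertices by triangles, we get a labelled surface with six boundary
sides, which we call a \emph{block}. The side at the port is a hole, since no other half-edge
points into the face bounded by $C$. A \emph{plug} is defined in the same way, but without the
connectors.

For every site $x$ we take a block $B_x$, and we denote its port by $u_x$. For every transposition
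$\tau_j=(x\,y)$ we glue a connector of $B_x$ to a connector of $B_y$. We denote by $W_j$ the
labelled surface obtained from $B_x$ and $B_y$ by this one gluing. With the remaining connectors,
of which each block has at least two, we join all blocks in a path. To every connector that is
still free we glue a plug. The result is a connected labelled surface $U$ whose boundary consists
of the holes at the ports $u_x$.

For every token $x$ we take a further plug $F_x$, and we denote its port by $f_x$. Given a
permutation $\sigma$ of $X$, let $T(\sigma)$ be the closed labelled surface obtained by gluing the
hole of each $F_x$ to the hole at $u_{\sigma(x)}$. Let $L$ be its set of labels. The dual graphs of
the surfaces $T(\sigma)$ differ only in where the bridges at the vertices $f_x$ are attached, so
they all have the same cycle matroid.

Let $H$ be the dual graph of the disjoint union of $U$ and the plugs $F_x$. It has girth at least
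$9$. The vertices $u_x$ and $f_x$ have degree two in $H$, and all others have degree three. By
Vizing's theorem we can partition $E(H)$ in polynomial time into matchings $M_1,\dots,M_4$, whose
indices we read modulo four.

\subsection{The schedule}

A \emph{check} consists of eight \emph{rounds}, where round $r$ consists of the tests $ij$ for all
edges $ij\in M_r$. The schedule $\Sigma$ consists of the following three parts.
\begin{enumerate}
\item The \emph{opening}: the tests $u_xf_x$ for all $x\in X$.
\item A check, and then, for $j=1,\dots,k$, a switch for $W_j$ followed by a check.
\item The \emph{finale}: the tests $u_{\pi(x)}f_x$ for all $x\in X$.
\end{enumerate}
Here the switch for $W_j$ is the one of Lemma~\ref{switch} for the holes at the two ports of $W_j$.
Up to renaming labels there are only boundedly many surfaces $W_j$, so their switches can be fixed
in advance. Thus $\Sigma$ can be computed in polynomial time.

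\section{Proof of Theorems~\ref{main} and~\ref{gap}}\label{sec:proof}

\begin{lem}\label{complete}
If the instance is solvable, then $\Sigma$ has a play starting at $T(\mathrm{id})$.
\end{lem}

\begin{proof}
The opening can be played at $T(\mathrm{id})$, a check at any $T(\sigma)$, and the finale at
$T(\pi)$, in each case without changing the labelled surface. By Lemma~\ref{switch}, the switch for
$W_j$ can be played from $T(\sigma)$ to either of $T(\sigma)$ and $T(\tau_j\sigma)$. We choose
between the two as a solution of the instance does.
\end{proof}

The converse holds even for runs. Note that a run may start from any cubic graph, and need not come
from a surface.

\begin{lem}\label{sound}
If $\Sigma$ has a run, then the instance is solvable.
\end{lem}

\begin{proof}
Fix a run. Suppose that the two gates of a test $ij$ in the opening or in a check use different
edges. Between the two gates both edges join $i$ and $j$, so we may exchange their names from that
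moment on. Hence we may assume that each such test uses a single edge.

We call the edge used by the test $u_xf_x$ of the opening the \emph{tether} of $x$. The tests of
the opening involve disjoint pairs of labels, so after the opening the tether of $x$ joins $u_x$
and $f_x$. In the second part of $\Sigma$, the two labels of every gate lie in the same component
of $H$. So during this part every end of an edge stays in its component. In particular, the tether
of $x$ keeps one end in $U$ and one end in $F_x$, and is not used. The number of edges that are not
tethers is $3|L|/2-|X|=|E(H)|$.

\begin{sublem}\label{rigid}
After the fourth round of any check, the edges that are not tethers form the graph $H$.
\end{sublem}

\begin{proof}
Suppose that an edge $e$ is used by the test $ij$ in round $r$, and that it is next used by the
test $i'j'$ in a round $r'\leq r+4$. The tests of a round involve disjoint pairs, so $r'>r$.
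Between the two tests the ends of $e$ move along walks $P_i$ and $P_j$ in $H$, which start at $i$
and $j$. Each of these walks uses at most one edge from each of $M_{r+1},\dots,M_{r'-1}$. These are
at most three distinct matchings, and they differ from $M_r$ and $M_{r'}$.

Together with $ij$ and $i'j'$, the two walks form a closed walk of length at most eight. As $H$ has
girth at least $9$, this closed walk lies in a tree. So it traverses each edge an even number of
times. The edge $ij$ is not on $P_i$ or $P_j$. Hence $i'j'=ij$ and $r'=r+4$. Now $P_i$ is a walk in
a tree from $i$ to $i$ or $j$ that avoids the edge $ij$ and repeats no edge. So it is trivial, and
so is $P_j$. Thus $e$ does not move between the two tests.

Any four consecutive rounds contain $|E(H)|$ tests, and we have shown that these use distinct
edges. So each edge that is not a tether is used exactly once in any four consecutive rounds. In
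particular, it is used by a test $ij$ in a round $r\leq 4$ and again in round $r+4$. By the above
it joins $i$ and $j$ after the fourth round. Since the first four rounds test each edge of $H$
once, the claim follows.
\end{proof}

We number the checks from $0$ to $k$, and call the moment after the fourth round of a check its
\emph{middle}. All graphs of the run are cubic. So by Sublemma~\ref{rigid}, at the middle of check
$j$ the ends of the tethers in $U$ lie on the ports $u_y$, one on each. Define the permutation
$\sigma_j$ so that the tether of $x$ has its end on $u_{\sigma_j(x)}$ at that moment.

During four rounds an end moves by a distance of at most four in $H$. The ports $u_y$ have pairwise
distance at least $9$. Hence $\sigma_0$ is the identity.

Between the middles of the checks $j-1$ and $j$ there are four rounds, the switch for $W_j$, and
four more rounds. Consider an end of a tether that starts on a port $u_y$ outside $W_j$. After the
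first four rounds it is still in $B_y$, so the switch does not move it. In total it moves by at
most eight, and thus it returns to $u_y$. So the two tethers on the ports of $W_j$ end up on these
two ports again. This shows that $\sigma_j$ is $\sigma_{j-1}$ or $\tau_j\sigma_{j-1}$.

Finally, by Sublemma~\ref{rigid} the only edge between $F_x$ and $U$ at the middle of the last
check is the tether of $x$. This remains true until the finale starts. The tests of the finale
involve disjoint pairs, so at its start some edge joins $f_x$ and $u_{\pi(x)}$. That edge is the
tether of $x$. Its end in $U$ has moved by at most four since the middle of the last check, whence
$\sigma_k(x)=\pi(x)$. So $\sigma_0,\dots,\sigma_k$ describe a solution of the instance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap}]
Let $K_0$ and $K_1$ be the caps that Lemma~\ref{layer} provides for $Y$ and $T(\mathrm{id})$, and
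let $c$ be their total number of vertices. We compute in polynomial time the graph
\[
 G=G\bigl(K_0,(\Sigma\bar\Sigma)^{5c},K_1\bigr).
\]
Let $N$ be its number of vertices.

If the instance is solvable, then by Lemmas~\ref{complete} and~\ref{layer} the graph $G$ is the
dual graph of a triangulation of $Y$. Otherwise $\Sigma$ has no run by Lemma~\ref{sound}, and so
neither has $\Sigma\bar\Sigma$. By Lemma~\ref{few} every gluing with dual graph $G$ has at most $N$
edges. By Lemma~\ref{many} none of them is a triangulation. The theorem now follows from
Lemma~\ref{exchange}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Both problems are NP-hard by Theorem~\ref{gap} with $Y=\Sthree$. A connected gluing is a
triangulation if and only if no edge is identified with itself in reverse and every vertex link is
a 2-sphere. This can be checked in polynomial time, so admissibility is in NP. Recognising the
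3-sphere among triangulated 3-manifolds is in NP \cite{Schleimer,Ivanov}. Hence the second problem
is in NP as well.
\end{proof}

\begin{rem}
The negative instances can be made very far from admissible. In a gluing with $V$ vertices, $E$
edges and no reversed edge, the Euler genera of the vertex links sum to $2(V-E+N)$. Let $\ell$ be
the length of $\Sigma\bar\Sigma$, fix an integer $a\geq 2$, and use $m=(c+\ell)^a$ repetitions
instead of $5c$. Then $N\leq(c+\ell)^{a+1}$. If the instance is not solvable, then by
Lemma~\ref{few} that sum is at least $2(m-5c)\geq m\geq N^{a/(a+1)}$. So for every $\varepsilon>0$
it is NP-hard to distinguish dual graphs of triangulations of $\Sthree$ from graphs over which all
such gluings have links of total Euler genus at least $N^{1-\varepsilon}$.
\end{rem}

\begin{rem}
Our triangulations are not simplicial complexes, and the two plays of a switch rely on this. Kalai
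conjectures that a simplicial sphere is determined by its dual graph, which is known for polytopal
spheres \cite{BM,Kalai} and for shellable spheres \cite{Yang}. We do not determine the complexity
of recognising the dual graphs of simplicial 3-spheres.
\end{rem}

\end{document}
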